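# Necessary and sufficient conditions in implicit renewal theory, and the periodic tail profile of a perpetuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The implicit renewal theorems of Goldie (nonarithmetic case) and Kevei (arithmetic case) assume that a certain integral converges absolutely. We replace this hypothesis by necessary and sufficient conditions, and allow slowly varying corrections. For $X\overset{d}{=}AX+B$ we find the exact condition on $B$ for the Kesten–Goldie asymptotics, including the infinite-mean case, and give a positive formula for the log-periodic factor in the tail. We determine exactly when this factor is continuous, answering a question of Kevei. We also show that for every arithmetic $A$ some $B$ makes it constant, while it is never constant if $B=1$ and $\log A$ is skip-free.

## 1. Setting and known results

Throughout, $A\ge0$, $P(A=1)<1$, and $EA^\kappa=1$ for some $\kappa>0$. Put
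$$F(ds)=E[A^\kappa;\log A\in ds],\qquad \mu=\int s\,F(ds)\in(0,\infty],\qquad U=\sum_{n\ge0}F^{*n}.$$
Let $G$ be the closed group generated by the support of $F$.

- In the *arithmetic case* $G=h\mathbb Z$. We write $\lambda=e^h$ and $u_j=U\{jh\}$, and $\rho$ is $h$ times counting measure on $G$. A function $q$ is *log-periodic* if $q(\lambda x)=q(x)$.
- In the *nonarithmetic case* $G=\mathbb R$. We put $h=1$, $\lambda=e$, and $\rho$ is Lebesgue measure.

For a real random variable $X$ independent of $A$, let
$$T(x)=x^\kappa P(X>x),\qquad D(x)=x^\kappa\big(P(X>x)-P(AX>x)\big).$$

**Implicit renewal theorems.** Suppose $\mu<\infty$ and
$$\int_0^\infty |D(y)|\,\frac{dy}y<\infty. \tag{1}$$
In the nonarithmetic case Goldie [Go] proved that $T(x)$ converges. In the arithmetic case Kevei [K1, Theorem 1] proved that $T(x\lambda^n)\to q(x)$ at the continuity points of a log-periodic $q$. He obtained convergence everywhere if also $\sum_j|D(x\lambda^j)|<\infty$ for all $x$. An almost-everywhere version is in [JO].

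**Perpetuities.** Let $X\overset d=AX+B$, with $X$ independent of $(A,B)$.

- The case $\mu<\infty$, $E|B|^\kappa<\infty$ is due to Kesten, Grincevičius and Goldie [Ke, Gr, Go]. In the arithmetic case, convergence at every $x$ is known if $B\ge0$ [Gr]. If $A>0$ a.s., then $q$ is continuous by Buraczewski, Damek and Guivarc'h [BDG, §2].
- For $\mu=\infty$, Kevei [K1, K2] assumes that $F$ has a regularly varying tail and satisfies the strong renewal theorem, and that $E|B|^{\kappa+\delta}<\infty$. A remark in [K2] replaces the last condition by $E|B|^\kappa\log_+^{\kappa\vee1}|B|<\infty$ and two mixed moment conditions.
- For $E|B|^\kappa=\infty$, Damek and Kołodziejek [DK] treat the nonarithmetic case with $\mu<\infty$. They assume that $x^\kappa P(B>x)$ is slowly varying and that a mixed moment of $(A,B)$ is finite.
- Kevei [K1, Proposition 1] realises arbitrary profiles $q$ using special pairs with $AB=0$. He asks which conditions on $(A,B)$ make $q$ continuous or constant.

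## 2. New results

### The implicit renewal theorem

Since $|D(y)|\le y^\kappa$, the following is well defined for every $X$:
$$I(x)=\frac h\mu\sum_{j\ge0}D(x\lambda^{-j})\quad\text{(arithmetic)},\qquad I(x)=\frac1\mu\int_0^xD(y)\frac{dy}y\quad\text{(nonarithmetic)}.$$

**Theorem 1.** *Let $\mu<\infty$, let $X$ be any real random variable, and let $L\ge1$ be nondecreasing and slowly varying.*

*(a) Arithmetic case. Let $q$ be a bounded function on a set $\mathcal E\subset[1,\lambda]$, which may be a single point. Then $T(x\lambda^n)/L(\lambda^n)\to q(x)$ uniformly on $\mathcal E$ if and only if $I(x\lambda^n)/L(\lambda^n)\to q(x)$ uniformly on $\mathcal E$.*

*(b) Arithmetic case. There is a log-periodic $q$, with $x^{-\kappa}q(x)$ nonincreasing, such that $T(x\lambda^n)/L(\lambda^n)\to q(x)$ at all its continuity points, if and only if*
$$\lim_{n\to\infty}\frac{h}{\mu L(\lambda^n)}\sum_{j\le n}\int_{a\lambda^j}^{b\lambda^j}D(y)\frac{dy}y$$
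*exists and is finite for all $1\le a<b\le\lambda$. This limit is then $\int_a^bq(x)\,dx/x$.*

*(c) Nonarithmetic case. For $q\in\mathbb R$, $T(x)/L(x)\to q$ if and only if $I(x)/L(x)\to q$.*

Kevei's and Goldie's theorems are the "if" parts with $L=1$ and absolute convergence.

The improvement is strict for every $A$. Take $T(e^t)=1+t^{-1}\sin\omega t$ for large $t$, where $z=1-\int e^{-i\omega s}F(ds)\neq0$. Then $T\to1$, but (1) fails, because $D(e^t)$ equals $t^{-1}\operatorname{Im}(ze^{i\omega t})1_{t>1}$ plus an integrable function. To see this, use $\|v(\cdot-s)-v\|_1\le C|s|$ for $v=1_{t>1}$ and $v=t^{-1}1_{t>1}$.

**Corollary 2.** *Let $\mu<\infty$ and $X\overset d=AX+B$. Suppose $E|B|^\gamma<\infty$ for $0<\gamma<\kappa$, and $V(x)=E(|B|\wedge x)^\kappa\to\infty$.*

*(a) If $V$ is slowly varying, Theorem 1(b),(c) hold with $L=V\vee1$ and with $D(y)$ replaced by $y^\kappa P(B>y)$.*

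*(b) In the nonarithmetic case, $x^\kappa P(|X|>x)$ is slowly varying if and only if $V$ is. In that case $P(|X|>x)\sim V(x)/(\kappa\mu x^\kappa)$.*

For $B\ge0$ this replaces the two hypotheses of [DK] by a necessary and sufficient one.

### Perpetuities with finite or infinite $\mu$

Now assume $E|B|^\kappa<\infty$. Let $(A_n,B_n)_{n\in\mathbb Z}$ be independent pairs. For $n\ge1$ they have the law of $(A,B)$, and for $n\le0$ the tilted law $E[A^\kappa;(A,B)\in\cdot\,]$. Define $\Pi_0=1$ and $\Pi_n=\Pi_{n-1}A_n$ for all $n\in\mathbb Z$, and put
$$X=\sum_{n\ge1}\Pi_{n-1}B_n,\qquad Z=\sum_{n\le0}\Pi_{n-1}B_n,\qquad W=X+Z,\qquad \Sigma=\sum_{n\in\mathbb Z}\Pi_n^\kappa .$$
Then $X$ solves $X\overset d=AX+B$ and is independent of $Z$. Define a measure $\Lambda$ on $\mathbb R\setminus\{0\}$ by
$$\Lambda(g)=E\big[g^\#(W)/\Sigma\big],\qquad g^\#(y)=\int e^{\kappa s}g(e^{-s}y)\,\rho(ds).$$
The *profiles* are $q_\pm(x)=x^\kappa\Lambda\{y:\pm y>x\}$. In the nonarithmetic case $q_\pm=\kappa^{-1}E[W_\pm^\kappa/\Sigma]$. In the arithmetic case
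$$q_\pm(x)=h\,E\Big[\Sigma^{-1}\sum_{j\in\mathbb Z}(x\lambda^j)^\kappa\,1\{\pm W>x\lambda^j\}\Big]. \tag{2}$$
In particular $q_\pm>0$ exactly when $P(\pm W>0)>0$.

Call $(A,B)$ *pinned at $c$* if $Ac+B=c$ a.s. on $\{A>0\}$. Such a $c$ is unique. If the pair is not pinned, put $c=0$.

Let $u(t)=U[t,t+h)/h$ and $\ell(x)=u(\log x)$. Our only further assumption on $A$ is:

**(R)** $u(t)>0$ for large $t$, and $U(t+\cdot)/u(t)\to\rho$ vaguely as $t\to\infty$ in $G$.

In the arithmetic case this says $u_{n+1}/u_n\to1$. Condition (R) makes $\ell$ slowly varying. If $\mu<\infty$, it holds by Blackwell's theorem, with $\ell\to1/\mu$. It also holds under the infinite-mean assumptions of [K1, K2].

**Theorem 3.** *Assume (R) and $E|B|^\kappa<\infty$. Put*
$$N_M(x)=\sum_{n\ge1}P(\Pi_{n-1}|B_n|>x,\ |B_n|>M).$$
*Then*
$$P(\pm(X-c)>x)=x^{-\kappa}\ell(x)\big(q_\pm(x)+o(1)\big) \tag{3}$$
*holds for both signs, as $x\to\infty$ through all reals, if and only if*
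$$\lim_{M\to\infty}\limsup_{x\to\infty}x^\kappa N_M(x)/\ell(x)=0. \tag{B}$$
*In that case $(x\lambda^n)^\kappa P(\pm X>x\lambda^n)/\ell(\lambda^n)$ converges for every $x>0$. The limit is $q_\pm(x-)$ if $\pm c>0$, and $q_\pm(x)$ otherwise.*

*Let $m(t)=1+\int_0^{t_+}F(s,\infty)\,ds$. If $\ell(x)\asymp1/m(\log x)$, then $E[|B|^\kappa m(\log|B|)]<\infty$ implies (B).*

The last sentence shows that (B) is automatic when $\mu<\infty$. So the restriction to continuity points in Grincevičius's theorem can always be dropped. It also applies in the infinite-mean setting of [K1, K2], where it weakens the moment assumptions because $m(t)=o(t)$.

**Theorem 4.** *Consider the arithmetic case, with $E|B|^\kappa<\infty$.*

*(a) $q_\pm$ is discontinuous at $x$ if and only if $(A,B)$ is pinned at some $c$ and $P(A=0,\ \pm(B-c)\in x\lambda^{\mathbb Z})>0$.*

*(b) If $A>0$ a.s. and $\mu<\infty$, then $\Lambda$ is either absolutely continuous or singular continuous. Both types occur.*

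*(c) Fix any arithmetic $A$ and any log-periodic $q\in C^1$ with $(x^{-\kappa}q)'<0$, for instance a positive constant. There is $B\ge0$, independent of $A$, with $EB^\kappa<\infty$ and $q_+=q$.*

*(d) Let $B=1$, and suppose that $A\le\lambda$ a.s. or that $A\ge1/\lambda$ a.s. Then $q_+$ is not real-analytic. In particular, it is not constant.*

Part (a) settles Kevei's continuity question. Its new content is the cases $P(A=0)>0$ and $\mu=\infty$. For example, $X$ can be purely atomic while $q_+$ is continuous and positive. Parts (c) and (d) address the constancy question. I do not know whether (d) holds for every $A$.

Besides Blackwell's theorem, we use Potter's bounds, Karamata's theorem, and two results of Wiener (see [BGT]):

- A summable sequence whose Fourier series has no zero has a summable convolution inverse.
- If $k\in L^1(\mathbb R)$ has a zero-free Fourier transform, $v$ is bounded and $k*v=0$, then $v=0$ a.e.

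## 3. Proofs of Theorem 1 and Corollary 2

By Jensen's inequality, $EA^\gamma<1$ for $0<\gamma<\kappa$. Hence $\Pi_n=A_1\cdots A_n\to0$ a.s., and
$$\int e^{-\kappa s/2}U(ds)=(1-EA^{\kappa/2})^{-1}<\infty .$$
So $F$, $U$ and $\rho_+=\rho|_{[0,\infty)}$ lie in the convolution algebra $\mathcal A$ of measures $J$ with $\int e^{-\kappa s/2}|J|(ds)<\infty$. By the Markov property, $u$ is bounded.

**Lemma 5.** *Let $v$ be a measurable function on a coset of $G$. Suppose $e^{-\kappa t}v(t)$ is bounded and tends to $0$ at $+\infty$, and $|v-F*v|\le Ce^{\kappa t/2}$. Then $v=U*(v-F*v)$.*

*Proof.* Put $\tilde v(t)=e^{-\kappa t}v(t)$. By bounded convergence,
$$F^{*n}*v(t)=e^{\kappa t}E[\tilde v(t-\log\Pi_n);\Pi_n>0]\to0.$$
The series $\sum_nF^{*n}*(v-F*v)$ converges absolutely and telescopes. ∎

### Proof of Theorem 1

Write $f(t)=T(e^t)$, $\Psi(t)=I(e^t)$ and $\tilde L(t)=L(e^t)$. Then $D(e^t)=(f-F*f)(t)$, so
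$$\Psi=K*f,\qquad K=\mu^{-1}\rho_+*(\delta_0-F).$$
Fubini's theorem applies because $0\le f(t)\le e^{\kappa t}$. Also $|\Psi(t)|\le Ce^{\kappa t}$.

The $\rho$-density of $\mu K$ is $F(s,\infty)$ for $s\ge0$ and $-F(-\infty,s]$ for $s<0$. Thus $K$ is a *kernel*, by which we mean a finite signed measure in $\mathcal A$ of total mass $1$.

Potter's bound and monotonicity give
$$\tilde L(t-s)\le C(1+e^{-\kappa s/2})\tilde L(t)\qquad(s,t\in\mathbb R). \tag{4}$$
By dominated convergence, if $|v|\le C\tilde L$ and $v/\tilde L\to q$ along a coset of $G$, the same holds for the convolution of $v$ with any kernel. The conclusion is uniform over a family of cosets if the hypothesis is. This proves "only if" in (a) and (c).

**Part (a), "if".** The Fourier transform of $K$ is
$$\hat K(\theta)=\frac h\mu\,\frac{1-\hat F(\theta)}{1-e^{ih\theta}},\qquad \hat K(0)=1 .$$
It has no zeros, because $h$ is the span. So $K$ has a summable inverse $K^{-1}$; this use of Wiener's lemma goes back to [EFP].

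Let $J=\frac\mu hU*(\delta_0-\delta_h)$. Then $K*J=\delta_0$ in $\mathcal A$. The atoms of $J$ are bounded, so $J=(K^{-1}*K)*J=K^{-1}$. Hence $J$ is a kernel.

Suppose $\Psi/\tilde L$ converges along a coset. Then $|\Psi|\le C\min(\tilde L,e^{\kappa t/2})$ there. Since $f-F*f=\frac\mu h(\delta_0-\delta_h)*\Psi$, Lemma 5 gives $f=J*\Psi$. The statement after (4) finishes the proof.

**Part (b).** The same argument applies to $v(t)=\int_{\log a}^{\log b}f(t+s)\,ds$. It shows that the condition in (b) is equivalent to convergence, to the same limit, of
$$\int_a^b\frac{T(x\lambda^n)}{L(\lambda^n)}\frac{dx}x .$$
By additivity and shifts of $n$, such convergence extends to all $0<a<b$.

The functions $x^{-\kappa}T(x\lambda^n)/L(\lambda^n)$ are nonincreasing. So either convergence of these integrals or convergence at continuity points makes them locally uniformly bounded. The two modes are then equivalent, by Helly's theorem and bounded convergence. The right-continuous version of the limit is log-periodic because $L(\lambda^{n+1})\sim L(\lambda^n)$.

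**Part (c), "if".** Suppose $\Psi/\tilde L\to q$. We first show that $f=O(\tilde L)$.

The nondecreasing function $\Phi=\rho_+*f$ satisfies $\Phi-F*\Phi=\mu\Psi$. So $\Phi=\mu U*\Psi$ by Lemma 5. Stop the random walk with step law $F$ when it first exceeds $1$. Let $F_0$ be the law of its final position, and $U_0$ its expected occupation measure before stopping. Then $U=U_0+F_0*U$ and $U_0\le U|_{(-\infty,1]}$. Since $e^{-\kappa t}f(t)$ is nonincreasing, (4) gives
$$e^{-\kappa}f(t)\le\Phi(t)-\Phi(t-1)\le(\Phi-F_0*\Phi)(t)=\mu\,U_0*\Psi(t)\le C\tilde L(t).$$

Let $t_n\to\infty$. By Helly's theorem, $f(t_n+\cdot)/\tilde L(t_n)$ converges pointwise along a subsequence to a bounded function $f_\infty$. Dominated convergence gives $K*f_\infty=q$. The transform $\hat K(\theta)=(\hat F(\theta)-1)/(i\mu\theta)$ has no zeros, so $f_\infty=q$ a.e. Since $e^{-\kappa s}f_\infty(s)$ is monotone, $f_\infty(0)=q$. Thus $f/\tilde L\to q$. ∎

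### Proof of Corollary 2

Fix $\varepsilon=\min(1,\kappa)/2$ for the rest of the paper. For $p\ge\kappa$ and $r,r'\ge0$,
$$|r^p-r'^p|\le C_p|r-r'|^\varepsilon\max(r,r')^{p-\varepsilon}. \tag{5}$$
The series for $X$ shows that $E|X|^\gamma<\infty$ for $0<\gamma<\kappa$.

If $|z|\le|y|$, then (5) gives
$$\int_0^xs^{\kappa-1}\big|1_{y+z>s}-1_{y>s}-1_{z>s}\big|\,ds\le C(|z|\wedge x)^\varepsilon(|y|\wedge x)^{\kappa-\varepsilon}.$$
Take $\{y,z\}=\{AX,B\}$. By independence of $X$ and Hölder's inequality,
$$\int_0^x|D(s)-s^\kappa P(B>s)|\frac{ds}s\le C\big(V(x)^{\varepsilon/\kappa}+V(x)^{1-\varepsilon/\kappa}\big)=o(V(x)).$$
This proves (a).

For (b), add the same estimate for $-X$, and let $f,\Psi$ now refer to $|X|$. We obtain $\Psi(t)\sim V(e^t)/(\kappa\mu)$, whether or not $V$ is slowly varying. If it is, Theorem 1(c) gives the claim.

Conversely, suppose $f(\log x)$ is slowly varying. Fatou's lemma gives $\liminf F*f/f\ge1$, so $\Psi(t+1)-\Psi(t)\le o(f(t))$. The kernel $K$ is nonnegative on $[0,\infty)$ and decays exponentially on the left. Hence Fatou's lemma and Potter's bound give $\liminf\Psi/f\ge1$. Therefore $\limsup V(ex)/V(x)\le1$, and the monotone function $V$ is slowly varying. ∎

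## 4. An identity for $\Lambda$

From now on $E|B|^\kappa<\infty$. We have $E\Pi_n^{\kappa/2}=(EA^{\kappa/2})^{|n|}$ for all $n\in\mathbb Z$. The moments $E|\Pi_{n-1}B_n|^{\kappa/2}$ also decay geometrically; for $n\le0$ this uses $E|AB|^{\kappa/2}<\infty$. So $X$, $Z$ and $\Sigma$ converge absolutely a.s., and $\Sigma\ge1$.

Put $\beta=\kappa+\varepsilon/2$, $\bar y=|y|\wedge1$ and $g_0(y)=\bar y^\beta$. Let $\mathcal G$ consist of $g_0$ and all bounded Lipschitz functions that vanish near $0$. For $g\in\mathcal G$ we have $|g|\le Cg_0$. Hence $g^\#$ is continuous, $|g^\#(y)|\le C|y|^\kappa$, and $g^\#(e^sy)=e^{\kappa s}g^\#(y)$ for $s\in G$.

For a random variable $Y$, write
$$g[Y](t)=e^{\kappa t}Eg(e^{-t}Y),\qquad \psi_g=g[X]-g[AX]=g[X]-F*g[X].$$
By Lemma 5,
$$g[X]=U*\psi_g. \tag{6}$$

The next estimate refines the test-function method of [BDGHU, DK].

**Lemma 6.** *For $g\in\mathcal G$ and $\eta>0$ there is $C$ such that, for all $t$,*
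$$e^{\kappa t}E\big|g(e^{-t}(AX+B))-g(e^{-t}AX)-g(e^{-t}B)\big|\le\eta\,g_0[B](t)+C\,g_0[A](t).$$

*Proof.* For $|z|\le|y|$, both $|g(y+z)-g(y)|$ and $|g(z)|$ are at most $C\bar z^\varepsilon\bar y^{\beta-\varepsilon}$. For $g_0$ this follows from (5). For the other $g$, both quantities are at most $C\bar z$, and they vanish when $|y|$ is small. So for all $y,z$,
$$|g(y+z)-g(y)-g(z)|\le C(\bar z^\varepsilon\bar y^{\beta-\varepsilon}+\bar y^\varepsilon\bar z^{\beta-\varepsilon}).$$
Take $y=e^{-t}AX$ and $z=e^{-t}B$, and use $\bar y\le(1+|X|)\,\overline{e^{-t}A}$. Both $\varepsilon$ and $\beta-\varepsilon$ are less than $\kappa$, so we can integrate out $X$. Young's inequality finishes the proof. ∎

On $\{\Pi_k>0\}$, let $\theta^k$ be the shift $(A_n,B_n)_n\mapsto(A_{n+k},B_{n+k})_n$. Then $\Pi_n\circ\theta^k=\Pi_{n+k}/\Pi_k$.

The next lemma combines the time-change idea of [BS] with the normalisation used in [DY]. A representation of the nonarithmetic constant through conditioned two-sided walks appears in [ESZ].

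**Lemma 7.** *For every nonnegative or integrable functional $\Phi$ of the sequence,*
$$E\Phi=E\Big[\Sigma^{-1}\sum_{k:\Pi_k>0}\Pi_k^\kappa\,\Phi\circ\theta^k\Big]. \tag{7}$$
*Moreover, for $g\in\mathcal G$,*
$$\Lambda(g)=\int\psi_g\,d\rho, \tag{8}$$
*and both sides are finite.*

*Proof.* For all $k\in\mathbb Z$,
$$E[\Pi_k^\kappa\,\Phi\circ\theta^k;\Pi_k>0]=E[\Phi;\Pi_{-k}>0].$$
Indeed, for $k\ge0$ the weight $\Pi_k^\kappa$ tilts the coordinates $1,\dots,k$. For $k<0$ it removes the tilt from the coordinates $k+1,\dots,0$, leaving the original law restricted to $\{A>0\}$.

Apply this to $\Phi\,\Pi_{-k}^\kappa/\Sigma$, note that $(\Pi_{-k}^\kappa/\Sigma)\circ\theta^k=1/\Sigma$, and sum over $k$. This gives (7).

Next put $W_k=\sum_{n>k}\Pi_{n-1}B_n$ and $\Phi=g^\#(W_0)-g^\#(W_1)$. The pair $(W_0,W_1)$ has the law of $(AX+B,AX)$. Integrating Lemma 6 against $\rho$ shows that $\Phi$ is integrable and $E\Phi=\int\psi_g\,d\rho$.

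On $\{\Pi_k>0\}$ we have $\Pi_k^\kappa\,\Phi\circ\theta^k=g^\#(W_k)-g^\#(W_{k+1})$. The right side vanishes when $\Pi_k=0$. So the sum in (7) telescopes to $g^\#(W)$, which proves (8). ∎

## 5. Proof of Theorem 3

All limits in $t$ are along $G$. Define measures $U_t$ by $\int w\,dU_t=U*w(t)/u(t)$. By (R), $U_t\to\rho$ vaguely.

Call a continuous $w\ge0$ *good* if $\int w\,dU_t\to\int w\,d\rho<\infty$. If $w$ is good and $v$ is continuous with $|v|\le Cw$, then
$$\int v\,dU_t\to\int v\,d\rho. \tag{9}$$
This follows by applying Fatou's inequality for vague convergence to $Cw\pm v$. In the arithmetic case, Scheffé's lemma makes (9) uniform over all $v$ with $|v|\le Cw$.

**Step 1: $g_0[1]$ and $g_0[A]$ are good.** Potter's bound and the boundedness of $u$ give $u(t-s)/u(t)\le C_\delta e^{\delta|s|}$ for every $\delta>0$, all $s$ and large $t$. The function $g_0[1]$ decays exponentially at both ends, so it is good and is $o(u)$ at $+\infty$.

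Since $g_0[A]=F*g_0[1]$, the two functions have the same $\rho$-integral, and
$$U*g_0[A]=U*g_0[1]-g_0[1].$$
So $g_0[A]$ is good.

**Step 2: (B) holds if and only if $g_0[B]$ is good.** Let $b_M=g_0[B1_{|B|>M}]$. Then $0\le g_0[B]-b_M\le C_Mg_0[1]$, and $\int b_M\,d\rho\to0$ as $M\to\infty$. Thus $g_0[B]$ is good if and only if $\lim_M\limsup_t\int b_M\,dU_t=0$. Now
$$U*b_M(t)=e^{\kappa t}\int_0^1\beta y^{\beta-1}N_M(ye^t)\,dy\ge e^{\kappa t}N_M(e^t).$$
Since $N_M$ is monotone, goodness implies (B).

For the converse, let $N$ be any function with $0\le N(x)\le Cx^{-\kappa/2}$. Karamata's theorem gives
$$\limsup_t\frac{e^{\kappa t}}{u(t)}\int_0^\eta\beta y^{\beta-1}N(ye^t)\,dy\le\frac{\beta\eta^{\beta-\kappa}}{\beta-\kappa}\limsup_{x\to\infty}\frac{x^\kappa N(x)}{\ell(x)}. \tag{10}$$
Apply this with $\eta=1$ and $N=N_M$, which is admissible by Markov's inequality.

**Step 3: sufficiency.** Assume (B). Lemma 6 gives $|\psi_g|\le C(g_0[A]+g_0[B])$. By (6), (8) and (9), $g[X](t)/u(t)\to\Lambda(g)$ for all $g\in\mathcal G$. Approximating indicators by Lipschitz functions, we get
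$$\frac{e^{\kappa t}}{u(t)}P(\pm(X-c)>ye^t)\to y^{-\kappa}q_\pm(y) \tag{11}$$
at the continuity points of $q_\pm$. To obtain (3), it suffices to show that (11) holds uniformly for $y\in[1,\lambda)$.

If $q_+$ and $q_-$ are continuous, this follows from monotonicity. Otherwise we are in the arithmetic pinned case, by Theorem 4(a), whose proof below uses only (2).

In that case $Y=X-c$ solves $Y\overset d=AY+B'$, where $B'=(B-c)1_{A=0}$. Let $g(z)=1\{\pm z>y\}$ with $y\in[1,\lambda)$. Since $AB'=0$, we have $g[Y]-g[AY]=g[B']$. So $g[Y]=U*g[B']$ by Lemma 5. Also
$$0\le g[B']\le C(g_0[B]+g_0[1]),$$
with $C$ independent of $y$.

By the uniform version of (9), the left side of (11) converges uniformly on $[1,\lambda)$. Its limit is right-continuous and agrees with $y^{-\kappa}q_\pm(y)$ off a countable set, hence everywhere. This proves (3).

The pointwise limits for $X$ follow from (3) and $q_\pm(x\lambda^n\mp c)=q_\pm(x\mp c\lambda^{-n})$.

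**Step 4: necessity.** Assume (3). Then $P(|X|>x)=O(x^{-\kappa}\ell(x))$, and
$$e^{\kappa t}P(|X|>ye^t)/u(t)\to\Lambda\{|z|>y\}$$
for all but countably many $y$. Integrate against $\beta y^{\beta-1}dy$ on $(0,1)$, using (10) near $0$ and bounded convergence elsewhere. This gives $g_0[X](t)/u(t)\to\Lambda(g_0)$.

By (6) and (8), this says $\int\psi_{g_0}\,dU_t\to\int\psi_{g_0}\,d\rho$. Lemma 6 with $\eta=1/2$ gives
$$w:=\psi_{g_0}+Cg_0[A]\ge\tfrac12g_0[B].$$
By Step 1, $w$ is good. By (9) so is $g_0[B]$, and (B) follows from Step 2.

**Step 5: the moment criterion.** Put
$$\tau(x)=x^\kappa\sum_{k\ge0}P(\Pi_k>x)=\int_{s>\log x}e^{-\kappa(s-\log x)}U(ds).$$
Then $x^\kappa N_M(x)=E[|B|^\kappa\tau(x/|B|);|B|>M]$.

If $\ell(x)\asymp1/m(\log x)$, then $\tau(x)\le C/m(\log x)$ for all $x>0$. Since $m\ge1$ is subadditive, $m(\log x)\tau(x/y)\le2Cm(\log y)$. So for large $x$,
$$x^\kappa N_M(x)/\ell(x)\le C'E[|B|^\kappa m(\log|B|);|B|>M].$$
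This tends to $0$ as $M\to\infty$. ∎

## 6. Proof of Theorem 4

Parts (a) and (b) adapt to $X+Z$ the classical arguments for a single perpetuity; see [AIR].

### (a) Continuity

By (2), $q_\pm$ jumps at $x$ exactly when $P(\pm W\in x\lambda^{\mathbb Z})>0$.

Suppose $W$ has an atom. By independence, so does $Z$. Let $\mathcal S$ be the finite set of atoms of $Z$ of maximal mass. We have $Z=(B_0+Z')/A_0$, where $Z'$ is a copy of $Z$ independent of $(A_0,B_0)$. By maximality, $z\mapsto A_0z-B_0$ a.s. maps $\mathcal S$ into itself. This map is strictly increasing, so it fixes each $z\in\mathcal S$. Hence $(A,B)$ is pinned at $-z$.

Now suppose the pair is pinned at $c$. Then $\Pi_{n-1}B_n=c(\Pi_{n-1}-\Pi_n)$ whenever $A_n>0$. If $A>0$ a.s., telescoping gives $W=0$. Otherwise it gives $W=\Pi_{N-1}(B_N-c)$, where $N$ is the first index with $A_N=0$. Since $\Pi_{N-1}\in\lambda^{\mathbb Z}$, the criterion follows. ∎

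### (b) Purity

By (a), $\Lambda$ has no atoms. Its null sets are the common null sets of the laws of $\lambda^jW$, $j\in\mathbb Z$. So it suffices to show that the law of $W$ is absolutely continuous or singular.

Let $\nu_{i,j}$ be the law of $\lambda^iX+\lambda^jZ$, and $\alpha_{i,j}$ its absolutely continuous part. The mass of $\alpha_{i,j}$ depends only on $j-i$; call it $a_{j-i}$.

Write $\Pi_n=\lambda^{s_n}$. Conditioning on the coordinates $-l<n\le k$ gives
$$\nu_{0,d}=E[\delta_R*\nu_{s_k,\,d+s_{-l}}],$$
where $R$ is the corresponding partial sum. A mixture of absolutely continuous measures is absolutely continuous, so
$$\alpha_{0,d}\ge E[\delta_R*\alpha_{s_k,\,d+s_{-l}}]. \tag{12}$$

Taking $l=0$ and $k\to\infty$, Fatou's lemma gives $\inf a=\liminf_{d\to+\infty}a_d$. Taking $k=0$, we see that $a'=a-\inf a$ is nonnegative and superharmonic for the walk $(d+s_{-l})_{l\ge0}$. This walk hits $j$ with probability $u_{d-j}/u_0$, so
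$$a'_d\ge a'_j\,u_{d-j}/u_0 .$$
As $d\to\infty$, $u_{d-j}\to h/\mu>0$, while $\liminf a'_d=0$. Hence $a'_j=0$, and $a$ is constant.

The two sides of (12) therefore have equal mass, so they are equal. Take $d=0$ and $k=l\to\infty$. Then $R\to W$, and $\alpha_{s_k,s_{-k}}\le\nu_{s_k,s_{-k}}$ concentrates at $0$. So $\alpha_{0,0}=a\nu_{0,0}$, which forces $a\in\{0,1\}$.

If $B$ has a density and is independent of $A$, then $W$ has a density.

For a singular example, take $B=1$ and $P(A=\lambda)=\vartheta=1-P(A=1/\lambda)$, with $0<\vartheta<1/2$ and $\lambda^{1-2\vartheta}>4$. Here $\lambda^\kappa=(1-\vartheta)/\vartheta$, and $4^k\Pi_{\pm k}\to0$ a.s. by the law of large numbers. Write $W=R+\Pi_kX'+\Pi_{-k}Z'$, where $X',Z'$ are copies of $X,Z$ and $R$ takes at most $4^k$ values. Then $W$ lies, with probability tending to $1$, in sets whose Lebesgue measure tends to $0$. ∎

### (c) Prescribing the profile

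The idea is to add rare values of $B$ at widely separated scales, each correcting a fixed fraction of the remaining error.

*A formula for the density of $\Lambda$.* Let $0\le f\in C_c(0,\infty)$ with $\int f<1$. Let $B^f$ be independent of $A$, with law $f(b)\,db+(1-\int f)\delta_0$. Then the $B_n$, $n\in\mathbb Z$, are i.i.d. and independent of the $A_n$. Put
$$p=\kappa+1,\qquad R_r=\sum_{n\ne1}(\Pi_{n-1}B_n)^r .$$
Apply (7) to $\Phi=g^\#(W)B_1^p/(B_1^p+R_p)$, with $0/0=0$. The sum in (7) equals $g^\#(W)$, so $\Lambda(g)=E\Phi$.

Since $W=B_1+R_1$, integrating out $B_1$ shows that $\Lambda$ has density $d_f(y)=E\,\Gamma_f(y;R_1,R_p)$, where
$$\Gamma_f(y;r,r')=h\sum_{j\in\mathbb Z}\lambda^{jp}f(b_j)\frac{b_j^p}{b_j^p+r'},\qquad b_j=\lambda^jy-r .$$
The number of nonzero terms is bounded. So $\Gamma_f$ is continuous on $[1,\lambda]\times[0,\infty)^2$, and is at most $C_f(1+r)^p/(1+r')$ there.

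Let $\gamma=\kappa/(4p)$. Each term of $R_1$ is at most $R_p^{1/p}$, so $R_1^p\le R_\gamma^pR_p^{1-\gamma}$. Together with Minkowski's inequality, this gives
$$\sup_{1\le y\le\lambda}\Gamma_f(y;R_1,R_p)\le C_f(1+R_\gamma^p),\qquad ER_\gamma^{2p}\le C\,EB^{\kappa/2}. \tag{13}$$
These bounds hold when the $R_r$ are built from any $B\ge0$ independent of $A$. In particular $d_f$ is continuous. Also $d_f(\lambda y)=\lambda^{-p}d_f(y)$.

*Adding a new scale.* Let $0\le w\in C_c(0,\infty)$ and $w_n(b)=\lambda^{-np}w(\lambda^{-n}b)$. We claim that, uniformly on $[1,\lambda]$,
$$d_{f+w_n}(y)\to d_f(y)+h\sum_j\lambda^{jp}w(\lambda^jy). \tag{14}$$
For large $n$, couple $B^{f+w_n}=B^f+\Delta_n$ with $B^f\Delta_n=0$. Then $E\Delta_n^{\kappa/2}=O(\lambda^{-n\kappa/2})$. By (13) applied to $\Delta_n$, the sums $R_1^{(n)},R_p^{(n)}$ built from $B^{f+w_n}$ converge in probability to $R_1,R_p$. Moreover,
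$$\Gamma_{f+w_n}(y;R^{(n)}_1,R^{(n)}_p)=\Gamma_f(y;R_1^{(n)},R_p^{(n)})+\Gamma_w(y;\lambda^{-n}R_1^{(n)},\lambda^{-np}R_p^{(n)}).$$
The two terms converge in probability, uniformly in $y$, to $\Gamma_f(y;R_1,R_p)$ and $\Gamma_w(y;0,0)$. Their suprema are bounded in $L^2$, by (13) for $B^{f+w_n}$ and for $\lambda^{-n}B^{f+w_n}$. This proves (14).

*Iteration.* Let $d^*=-(x^{-\kappa}q)'$. Fix $0\le\chi\in C_c(0,\infty)$ with $h\sum_j\chi(\lambda^jy)=1$, and start from $f_0=0$.

Suppose $\int f_i<1$ and $r_i=d^*-d_{f_i}>0$. For $w=\chi r_i/2$, the last term in (14) equals $r_i/2$. So for large $n$ the function $f_{i+1}=f_i+w_n$ satisfies $\int f_{i+1}<1$ and $0<r_{i+1}\le\frac34r_i$.

The limit $f=\lim f_i$ satisfies $\int f\le1$ and
$$\int b^\kappa f(b)\,db\le\sum_i(3/4)^i\int b^\kappa\chi(b)d^*(b)\,db<\infty .$$
Let $B$ have law $f(b)\,db+(1-\int f)\delta_0$. By thinning, we can couple so that $B^{f_i}\uparrow B$. Monotone convergence in (2) then gives
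$$x^{-\kappa}q_+(x)=\lim_i\int_x^\infty d_{f_i}=\int_x^\infty d^*=x^{-\kappa}q(x).\qquad∎$$

### (d) Nonconstancy

*Reduction to $A\le\lambda$.* Suppose $A\ge1/\lambda$. The sequence $A_n^*=1/A_{1-n}$ is the two-sided sequence associated with $A^*\overset d=1/A_0$. This variable satisfies $A^*\le\lambda$ and has the same $\kappa$ and $h$. Since $\Pi_n^*=\Pi_{-n}$, both $W=\sum_n\Pi_n$ and $\Sigma$ are unchanged, and hence so is $q_+$. So we may assume $A\le\lambda$, and in particular $\mu<\infty$.

Suppose, for a contradiction, that $q_+$ is real-analytic. We will show that $S(x)=P(X>x)$ agrees a.e. with a real-analytic function on $(0,\infty)$.

*An exact identity.* Here $D(x)=x^\kappa(S(x)-S(x+1))\ge0$, and Lemma 5 gives
$$T(x\lambda^n)=\sum_{j\in\mathbb Z}u_{n-j}D(\lambda^jx).$$
The walk with step law $F$ drifts upward without skipping a level. So $u_j=u_0$ for $j\ge0$, while $u_j\le u_0$ for all $j$. Letting $n\to\infty$ and using Theorem 3,
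$$q_+(x)/\mu=u_0\sum_jD(\lambda^jx).$$
Subtract the case $n=0$. With $H_0(x)=x^{-\kappa}q_+(x)/\mu$ and $c_j=u_0-u_{-j}\in[0,u_0]$, we get
$$S(x)-H_0(x)=\sum_{j\ge1}c_j\lambda^{j\kappa}\big(S(\lambda^jx+1)-S(\lambda^jx)\big). \tag{15}$$

*Solving (15) for $S$.* For $n\ge1$ define
$$\mathcal M_nv(x)=\sum_{j\ge1}c_j\lambda^{j(\kappa-n)}\int_0^1v(\lambda^jx+r)\,dr .$$
In the norm $\|v\|=\sup_{x>0}x^\kappa|v(x)|$ we have $\|\mathcal M_n\|\le u_0/(\lambda^n-1)$. If $v$ is locally absolutely continuous and $\|v\|,\|v'\|<\infty$, then $(\mathcal M_{n+1}v)'=\mathcal M_nv'$.

Put $S_0=S$, $S_n=\mathcal M_nS_{n-1}$ and $H_n=\mathcal M_nH_{n-1}$. The terms in (15) have one sign, so we may integrate termwise. This shows that $S_1$ is locally absolutely continuous with $S_1'=S_0-H_0$. By induction, $S_{n+1}'=S_n-H_n$. Hence, as distributions on $(0,\infty)$,
$$S=\sum_{n<N}H_n^{(n)}+S_N^{(N)},\qquad\|S_N\|\le C^{N+1}\lambda^{-N^2/2}. \tag{16}$$

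Since $q_+$ is analytic and log-periodic, it extends to a bounded holomorphic function on a sector $|\arg z|<\delta<\pi/2$. The maps $z\mapsto\lambda^jz+r$ with $r\ge0$ preserve this sector, and $|\lambda^jz+r|\ge\lambda^j|z|$ on it. So each $H_n$ is holomorphic there, with
$$|H_n(z)|\le C^{n+1}\lambda^{-n^2/2}|z|^{-\kappa}.$$
By Cauchy's estimates, $H=\sum_nH_n^{(n)}$ converges locally uniformly and is holomorphic.

Let $\varphi$ be any translate and dilate of the bump function $e^{-1/(1-x^2)}1_{|x|<1}$ with support in $(0,\infty)$. It satisfies $|\varphi^{(N)}|\le C^{N+1}(N!)^2$. So $\int S_N\varphi^{(N)}\to0$, and (16) gives $\int(S-H)\varphi=0$. These functions form approximate identities, so $S=H$ a.e.

But $X\ge1$, so $S=1$ on $(0,1)$. Analyticity forces $H\equiv1$, which contradicts $S(x)\to0$. ∎
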